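\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capp}{\mathrm{Cap}_{\psi}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the characterization of smooth measures for nonlocal parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_t$, $t\in[0,T]$, be the generators of regular, possibly non-symmetric and nonlocal, Dirichlet forms with common domain $V\subset L^2(E;m)$. Klimsiak and Rozkosz proved that the bounded signed measures on $(0,T)\times E$ which vanish on sets of zero parabolic capacity are exactly those of the form $f+g_1+\partial_tg_2$ with $f$ integrable, $g_1\in L^2(0,T;V')$ and $g_2\in L^2(0,T;V)$. We give a short analytic proof of both implications under the same assumptions. The decomposition comes from the Krein--\v Smulian theorem, and the converse from mollification in time and the chain rule applied to $g_2$.
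\end{abstract}

\section{Introduction}

A common way to solve a parabolic equation with measure data is to split the measure into an integrable function and a functional of finite energy. For equations such as
\[
\partial_tu-\Delta_pu=\mu\quad\mbox{in }(0,T)\times D,
\]
where $D\subset\BR^d$ is bounded and open, this was made possible by Droniou, Porretta and Prignet \cite{DPP}. They showed that a bounded measure vanishing on sets of zero parabolic $p$-capacity can be written as $f+\mathrm{div}(G)+\partial_tg$, in analogy with the elliptic result of \cite{BGO} (see \cite{KR:BPAN} for Dirichlet forms). The converse is harder than in the elliptic case, because the natural parabolic space is not stable under truncation. Petitta, Ponce and Porretta \cite{PPP} proved it for bounded $g$ and showed that $g$ cannot always be chosen bounded. The general case was settled by Klimsiak and Rozkosz \cite{KR:CR}.

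In \cite{KR}, Klimsiak and Rozkosz treated the operators $\partial_t+L_t$, where $L_t$ is associated with a regular Dirichlet form $(B^{(t)},V)$ on $L^2(E;m)$. This class contains both divergence form operators and the fractional Laplacian. Write $E_{0,T}=(0,T)\times E$, $m_1=dt\otimes m$, $\VV=L^2(0,T;V)$ and $\WW=\{u\in\VV:\partial_tu\in\VV'\}$. Their main result \cite[Theorems 5.5 and 8.4]{KR} states that a bounded signed measure $\mu$ on $E_{0,T}$ is smooth, that is, vanishes on Borel sets of zero parabolic capacity, exactly when
\begin{equation}
\label{eq1.1}
\mu=f\cdot m_1+g_1+\partial_tg_2
\end{equation}
for some $f\in L^1(E_{0,T};m_1)$, $g_1\in\VV'$ and $g_2\in\VV$. Equality (\ref{eq1.1}) means that
\begin{equation}
\label{eq1.2}
\int\tilde v\,d\mu=\int fv\,dm_1+\langle g_1,v\rangle-\langle\partial_tv,g_2\rangle
\end{equation}
for bounded $v\in\WW$ with $v(0)=0$, where $\tilde v$ is a quasi-continuous version of $v$. To deduce smoothness, they assume (\ref{eq1.2}) only for those $v$ which are also continuous.

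The purpose of this paper is to prove that theorem by elementary means. We obtain slightly more. A smooth measure satisfies (\ref{eq1.2}) for all bounded $v\in\WW$ (Theorem \ref{th4.1}), and for the converse it is enough to test with continuous functions of compact support (Theorem \ref{th5.2}). We do not consider the further results of \cite{KR} on semilinear equations, the regularity of $g_2$ and additive functionals.

In \cite{KR}, the decomposition is constructed by cutting $\mu$ into pieces of finite energy, regularizing each piece with the resolvent and summing a series. In Section \ref{sec4} we observe instead that (\ref{eq1.2}) just says that $v\mapsto\int\tilde v\,d\mu$ is weak${}^*$ continuous on $\WW\cap L^\infty$. By the Krein--\v Smulian theorem, this comes down to dominated convergence. The embedding of $\WW$ into a product space used there is borrowed from \cite[Lemma 2.24]{DPP}.

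The larger saving is in the converse. Its proof in \cite{KR} solves the Cauchy problem with right-hand side $g_1+\partial_tg_2$ and writes the solution as a difference of excessive functions by the quasimartingale criterion of \cite{BC}. It then uses Fukushima's decomposition to construct an additive functional with Revuz measure $\mu$. Our proof, given in Section \ref{sec5}, involves neither a process nor an equation. For $f=0$, $h\in C_c^\infty(\BR)$ and $S'=h$, it rests on the formal identity
\[
h(g_2)\,\mu=h(g_2)\,g_1+\partial_tS(g_2).
\]
The left-hand side is dominated by a multiple of $|\mu|$, while on the right the time derivative falls on a bounded function. Lemma \ref{lem5.1} makes this precise. The argument of \cite[Proposition 3.1]{PPP} for bounded $g$ can then be adapted, and at the end we let $h$ tend to $1$.

The closest earlier proof is the one in \cite{KR:CR}. It also cuts off large values, as in the theory of renormalized solutions \cite{BM}, in order to obtain a bounded primitive. There, however, the cut-off is applied to solutions of $p$-parabolic equations whose data are mollified in space and time, and the errors are controlled by the capacitary estimates for level sets proved in \cite{PPP}. We apply the cut-off to $g_2$ itself, mollify in time only, and use test functions which vanish near the set of zero capacity. The only estimate of $\mu$ that we then need is the bound by its total variation.

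Smoothness is described in \cite{KR} both by Pierre's capacity $c_2$ and by Stannat's capacity $\Capp$. To cover both formulations, we check directly in Section \ref{sec3} that the two have the same null sets. No result of \cite{KR} or \cite{KR:CR} is used. Apart from textbook functional analysis, we rely only on the standard facts stated in Section \ref{sec2}.

\section{Preliminaries}
\label{sec2}

Throughout, $m$ is a Radon measure of full support on a locally compact separable metric space $E$. Integrals with no indicated domain are taken over $E_{0,T}$, and ``a.e.'' and $\|\cdot\|_\infty$ refer to $m_1$. The letter $C$ stands for constants depending only on $T$ and on the forms.

\subsection{Dirichlet forms and function spaces}

Our assumptions are those of \cite{KR}. For $t\in[0,T]$, let $(B^{(t)},V)$ be a regular, not necessarily symmetric, Dirichlet form on $H=L^2(E;m)$ in the sense of \cite{MR}, and let $B^{(t)}_1=B^{(t)}+(\cdot,\cdot)_H$. We suppose that there is $c\ge1$ such that for all $u,v\in V$ the map $t\mapsto B^{(t)}(u,v)$ is measurable and
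\begin{gather*}
|B_1^{(t)}(u,v)|\le cB_1^{(t)}(u,u)^{1/2}B_1^{(t)}(v,v)^{1/2},\\
c^{-1}B^{(0)}(u,u)\le B^{(t)}(u,u)\le cB^{(0)}(u,u).
\end{gather*}
With the norm $B_1^{(0)}(u,u)^{1/2}$, $V$ is a Hilbert space. Put $\HH=L^2(E_{0,T};m_1)$, so that $\VV\subset\HH\subset\VV'=L^2(0,T;V')$ densely. The pairing $\langle\cdot,\cdot\rangle$ of $\VV'$ with $\VV$ extends the inner product $(\cdot,\cdot)$ of $\HH$. The space $\WW$, normed by $\|u\|_\WW=\|u\|_\VV+\|\partial_tu\|_{\VV'}$, is reflexive and embeds continuously into $C([0,T];H)$. For $u,v\in\WW$,
\begin{equation}
\label{eq2.1}
\langle\partial_tu,v\rangle+\langle\partial_tv,u\rangle=(u(T),v(T))_H-(u(0),v(0))_H.
\end{equation}
Let $\WW_0$ and $\WW_T$ consist of the elements of $\WW$ vanishing at $t=0$ and at $t=T$, respectively, and let
\[
\WW^2=\{u\in\VV:\partial_tu\in\HH\},\qquad \CC=\WW^2\cap C_c(E_{0,T}).
\]
If $u\in\WW^2$, then $u(\cdot,x)\in H^1(0,T)$ for $m$-a.e.\ $x$. Hence $\partial_t$ obeys the usual chain and product rules on $\WW^2$.

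The symmetric part of $B_1^{(0)}$ is a symmetric Dirichlet form (see \cite[Section I.4]{MR}). Applying \cite[Theorems 1.4.1 and 1.4.2]{FOT} at each time, we see that Lipschitz functions $F$ with $F(0)=0$ act on $\VV$ and that $\VV\cap L^\infty$ is an algebra, with
\begin{equation}
\label{eq2.2}
\|F(u)\|_\VV\le\mathrm{Lip}(F)\|u\|_\VV,\qquad
\|uv\|_\VV\le\|u\|_\infty\|v\|_\VV+\|v\|_\infty\|u\|_\VV.
\end{equation}
Consequently, if $v\in\VV\cap L^\infty$ and $F$ is any bounded Lipschitz function, then
\begin{equation}
\label{eq2.3}
u_n\to u\mbox{ in }\VV\quad\Longrightarrow\quad vF(u_n)\to vF(u)\mbox{ weakly in }\VV.
\end{equation}
Indeed, $vF(u_n)=F(0)v+v(F(u_n)-F(0))$ is bounded in $\VV$ by (\ref{eq2.2}), and it converges to $vF(u)$ in $\HH$.

Finite sums $\sum_i\xi_i(t)v_i(x)$ with $\xi_i\in C_c^\infty(0,T)$ and $v_i\in V\cap C_c(E)$ belong to $\CC$. By regularity, they are dense in $\VV$ and uniformly dense in $C_c(E_{0,T})$. Given a compact set $K$ and an open set $O$ with $K\subset O\subset E_{0,T}$, take such a sum which is greater than $2/3$ on $K$ and less than $1/3$ outside $O$. Compose it with a smooth nondecreasing function equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. This gives $\phi\in\CC$ such that $0\le\phi\le1$, $\phi=1$ near $K$ and $\supp\phi\subset O$. We call $\phi$ a \emph{cut-off function for} $(K,O)$.

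Let $\rho_\eps\in C_c^\infty(-\eps,\eps)$ be even and nonnegative, with integral $1$. For $u$ in $\VV$ or $\VV'$, put
\[
u^\eps(t)=\int_0^T\rho_\eps(t-s)u(s)\,ds,\quad t\in(0,T).
\]
In both spaces, $u\mapsto u^\eps$ is a contraction and $u^\eps\to u$ as $\eps\to0$. If $u\in\VV$, then $u^\eps\in\WW^2$. If $u\in\WW_0\cap\WW_T$, then $\partial_t(u^\eps)=(\partial_tu)^\eps$, and so $\|u^\eps\|_\WW\le\|u\|_\WW$. Since $\rho_\eps$ is even and $\rho_\eps'$ is odd, Fubini's theorem gives
\begin{equation}
\label{eq2.4}
\langle g,v^\eps\rangle=\langle g^\eps,v\rangle,\qquad
(\partial_t(v^\eps),u)=-(\partial_t(u^\eps),v),\qquad g\in\VV',\ u,v\in\VV.
\end{equation}

\subsection{Capacities and smooth measures}

Define $A,\hat A:\VV\to\VV'$ by
\[
\langle Au,v\rangle=\langle\hat Av,u\rangle=\int_0^TB_1^{(t)}(u(t),v(t))\,dt.
\]
These operators are bounded and coercive. By Lions' theorem \cite[Chapter 3]{LM}, the maps $-\partial_t+A:\WW_T\to\VV'$ and $\partial_t+\hat A:\WW_0\to\VV'$ are isomorphisms. We denote their inverses by $G_1$ and $\hat G_1$. On $\HH$, the operator $G_1$ is sub-Markovian: $k\ge0$ implies $G_1k\ge0$, and $0\le k\le1$ implies $G_1k\le1$ (see \cite[Chapter I]{St}).

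We recall how reduced functions are defined \cite[Propositions III.1.6 and III.1.7]{St}. Suppose that $u\in\HH$ is bounded above by an element of $\WW_T$. For each $n\ge1$ there is a unique $e^n\in\WW_T$ such that
\begin{equation}
\label{eq2.5}
-\partial_te^n+Ae^n=n(u-e^n)^+.
\end{equation}
The sequence $\{e^n\}$ converges weakly in $\VV$ to a function $e_u\ge u$, called the $1$-reduced function of $u$.

Fix $\psi\in L^1(E_{0,T};m_1)$ with $0<\psi\le1$, and put $\gamma=G_1\psi$. The capacities of Pierre \cite{Pi} and Stannat \cite{St} are given on open sets $U\subset E_{0,T}$ by
\[
c_2(U)=\inf\{\|w\|_\WW:w\in\WW,\ w\ge\fch_U\mbox{ a.e.}\},\qquad
\Capp(U)=(e_{\gamma\fch_U},\psi).
\]
For an arbitrary set one takes the infimum over its open supersets. Adding up admissible functions shows that $c_2$ is countably subadditive. Moreover, $m_1(N)\le c_2(N)^2$ for Borel sets $N$, because $\|w\|_\HH\le\|w\|_\WW$.

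The abbreviation ``q.e.'' means ``outside a set $N$ with $\Capp(N)=0$''. A function is quasi-continuous if there are open sets of arbitrarily small capacity $\Capp$ such that its restrictions to their complements are continuous. The following facts give a meaning to the left-hand side of (\ref{eq1.2}).
\begin{enumerate}
\item[(Q1)] A quasi-continuous function which is nonnegative a.e.\ is nonnegative q.e.
\item[(Q2)] Every $v\in\WW$ has a quasi-continuous version $\tilde v$. If $v_n\to v$ in $\WW$, then $\tilde v_n\to\tilde v$ q.e.\ along a subsequence.
\end{enumerate}
See \cite[Section III.3]{St}, in particular Corollary III.3.8, and \cite[Proposition IV.1.8]{St}. These give (Q2) for $\WW_T$, and one passes to $\WW$ by considering $(T-t)v$. By (Q1), $\tilde v$ is unique q.e., and $|\tilde v|\le\|v\|_\infty$ q.e.

Let $\MM_b(E_{0,T})$ be the space of signed Borel measures on $E_{0,T}$ of finite total variation. Such a measure $\mu$ is called smooth, and we write $\mu\in\MM_{0,b}(E_{0,T})$, if $\mu(N)=0$ for every Borel set $N$ with $\Capp(N)=0$. The variation $|\mu|$ then has the same property. (In general, a smooth measure is also required to be finite on the members of a nest of compact sets. For bounded measures this is no restriction.)

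\section{Comparison of capacities}
\label{sec3}

The method of this section is known. Part (i) of the next lemma is the usual energy estimate for the penalized obstacle problem. Part (ii) is the device of solving the adjoint equation, due to Pierre \cite{Pi} (see also \cite[Section 2]{PPP}).

Let $\PP$ be the set of nonnegative $e\in\VV$ such that
\[
\langle\partial_tv,e\rangle+\langle Ae,v\rangle\ge0\quad\mbox{for all nonnegative }v\in\WW_0.
\]
This is a weakly closed convex cone. By (\ref{eq2.1}), it contains the solutions of (\ref{eq2.5}), and hence all reduced functions.

\begin{lemma}
\label{lem3.1}
\begin{enumerate}[\rm(i)]
\item If $e_u$ is defined and $u\le w$ for some $w\in\WW$, then $\|e_u\|_\VV\le C\|w\|_\WW$.
\item For every $e\in\PP$ there is $w\in\WW$ such that $w\ge te$ and $\|w\|_\WW\le C\|e\|_\VV$. Here $t$ is the time variable.
\end{enumerate}
\end{lemma}

\begin{proof}
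(i) Test (\ref{eq2.5}) with $e^n-w$. The right-hand side is nonpositive because $u\le w$, and $\langle-\partial_t(e^n-w),e^n-w\rangle\ge-\frac12\|w(T)\|_H^2$ by (\ref{eq2.1}). Therefore
\begin{align*}
\langle Ae^n,e^n\rangle&\le\langle Ae^n,w\rangle+\langle\partial_tw,e^n-w\rangle+\tfrac12\|w(T)\|_H^2\\
&\le C\|w\|_\WW(\|e^n\|_\VV+\|w\|_\WW).
\end{align*}
By coercivity, $\|e^n\|_\VV\le C\|w\|_\WW$, and this bound passes to the weak limit.

(ii) The function $w=\hat G_1(e+t(A+\hat A)e)$ satisfies the required estimate. Let $k\in\HH$ be nonnegative and let $p=G_1k$. Then $k=-\partial_tp+Ap$, so by (\ref{eq2.1}),
\begin{align*}
(k,w)&=\langle\partial_tw+\hat Aw,p\rangle=(e,p)+\langle Ae,tp\rangle+\langle\hat Ae,tp\rangle,\\
(k,te)&=-\langle t\partial_tp,e\rangle+\langle\hat Ae,tp\rangle.
\end{align*}
Since $tp$ is a nonnegative element of $\WW_0$, subtraction gives
\[
(k,w-te)=\langle\partial_t(tp),e\rangle+\langle Ae,tp\rangle\ge0.
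\]
As $k$ was arbitrary, $w\ge te$.
\end{proof}

\begin{proposition}
\label{prop3.2}
We have $\Capp\le C\|\psi\|_\HH\,c_2$, and the capacities $\Capp$ and $c_2$ have the same null sets.
\end{proposition}

\begin{proof}
The inequality follows from Lemma \ref{lem3.1}(i), because $\gamma\fch_U\le\fch_U$.

Now let $\Capp(N)=0$. Since $c_2$ is countably subadditive, we may assume that $N$ is relatively compact in $E_{0,T}$. Take a cut-off function $\phi$ for $(\overline N,E_{0,T})$ and $t_0>0$ such that $t\ge t_0$ on $\supp\phi$. Fix $\delta>0$. The functions whose modulus is bounded by a multiple of $\psi$ are dense in $\HH$, hence in $\VV'$. So there are $M>0$ and $k$ with $|k|\le M\psi$ and $\|\phi-G_1k\|_\WW\le\delta$.

Choose open sets $U_n\supset N$ with $\Capp(U_n)\to0$. The functions $e_{\gamma\fch_{U_n}}$ are bounded in $\VV$ by Lemma \ref{lem3.1}(i) with $w=\gamma$. Each of their weak limit points is nonnegative and orthogonal to $\psi$, so they tend weakly to $0$. By Mazur's lemma, some finite convex combination $\bar e$ of them satisfies $\|\bar e\|_\VV\le\delta/M$. We have $\bar e\ge\gamma$ a.e.\ on an open set $U\supset N$, and we may take $U$ so small that $\phi=1$ on $U$.

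Put $e=M\bar e+e_{\phi-G_1k}\in\PP$. Then $\|e\|_\VV\le C\delta$ by Lemma \ref{lem3.1}(i), and
\[
e\ge M\gamma+\phi-G_1k\ge1\quad\mbox{a.e.\ on }U.
\]
Thus $te\ge t_0\fch_U$, and Lemma \ref{lem3.1}(ii) yields $c_2(N)\le C\delta/t_0$. Letting $\delta\to0$, we get $c_2(N)=0$.
\end{proof}

In particular, both capacities define the same class $\MM_{0,b}(E_{0,T})$, and a version of $v$ which is quasi-continuous with respect to $c_2$ may also serve as $\tilde v$.

\section{Decomposition of bounded smooth measures}
\label{sec4}

We will use the Krein--\v Smulian theorem \cite[Theorem V.12.1]{Co}: a convex subset of the dual of a Banach space is weak${}^*$ closed if its intersection with every closed ball centred at $0$ is weak${}^*$ closed.

\begin{theorem}
\label{th4.1}
For every $\mu\in\MM_{0,b}(E_{0,T})$ one can find $f\in L^1(E_{0,T};m_1)$, $g_1\in\VV'$ and $g_2\in\VV$ such that {\rm(\ref{eq1.2})} holds for all $v\in\WW\cap L^\infty$.
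\end{theorem}

\begin{proof}
Let $Y=L^1(E_{0,T};m_1)\times\VV'\times\VV$ with the sum norm. Its dual is $Y'=L^\infty\times\VV\times\VV'$ with the maximum norm. On $\WW\cap L^\infty$ define the linear maps
\[
\ell(v)=\int\tilde v\,d\mu,\qquad Jv=(v,v,-\partial_tv)\in Y'.
\]
We have to find $y=(f,g_1,g_2)\in Y$ such that $\ell(v)=(Jv)(y)$ for all $v$.

For $r>0$, the set $Z_r=\{v\in\ker\ell:\|Jv\|_{Y'}\le r\}$ is convex and bounded in $\WW$. It is also closed in $\WW$. Indeed, if $v_n\in Z_r$ and $v_n\to v$ in $\WW$, then by (Q1) and (Q2), $|\tilde v_n|\le r$ and, along a subsequence, $\tilde v_n\to\tilde v$ q.e., hence $|\mu|$-a.e. So $\ell(v)=0$ by dominated convergence, and clearly $\|Jv\|_{Y'}\le r$. Therefore $Z_r$ is weakly compact in $\WW$.

The function $v\mapsto(Jv)(y)$ is weakly continuous on $Z_r$ if the first component of $y$ lies in $L^1\cap L^2$. Such $y$ are dense in $Y$ and $J(Z_r)$ is bounded, so the same is true for every $y\in Y$. Hence $J(Z_r)$ is weak${}^*$ compact. By the Krein--\v Smulian theorem, the subspace $J(\ker\ell)$ is weak${}^*$ closed.

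If $\ell=0$, take $y=0$. Otherwise choose $v_0$ with $\ell(v_0)=1$. As $J$ is injective, $Jv_0\notin J(\ker\ell)$. The Hahn--Banach theorem for the weak${}^*$ topology provides $y\in Y$ which annihilates $J(\ker\ell)$ and satisfies $(Jv_0)(y)=1$. Since $v-\ell(v)v_0\in\ker\ell$, we get $(Jv)(y)=\ell(v)$ for all $v\in\WW\cap L^\infty$.
\end{proof}

\section{Smoothness of measures admitting a decomposition}
\label{sec5}

We first give the rigorous form of the identity mentioned in the introduction. Note that the function $\eta$ below need not be continuous.

\begin{lemma}
\label{lem5.1}
Suppose that $\mu\in\MM_b(E_{0,T})$, $g_1\in\VV'$ and $g_2\in\VV$ satisfy
\begin{equation}
\label{eq5.1}
\int v\,d\mu=\langle g_1,v\rangle-(\partial_tv,g_2),\quad v\in\CC.
\end{equation}
Let $h\in C_c^\infty(\BR)$ with $|h|\le1$, and let $S(s)=\int_0^sh(r)\,dr$. If $\eta\in\WW^2$, $|\eta|\le1$ and $\eta=0$ a.e.\ outside a compact subset $K$ of an open set $O\subset E_{0,T}$, then
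\begin{equation}
\label{eq5.2}
|\langle g_1,\eta h(g_2)\rangle-(\partial_t\eta,S(g_2))|\le|\mu|(O).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be a cut-off function for $(K,O)$. Take $\eps$ so small that all time translates of $\supp\phi$ by at most $\eps$ lie in $O$. If $v\in\VV$ is continuous and $|v|\le\phi$, then $v^\eps\in\CC$ and $|v^\eps|\le\fch_O$ everywhere. Inserting $v^\eps$ into (\ref{eq5.1}) and using (\ref{eq2.4}), we obtain
\begin{equation}
\label{eq5.3}
|\langle g_1^\eps,v\rangle+(\partial_t(g_2^\eps),v)|\le|\mu|(O).
\end{equation}
This remains true for every $v\in\VV$ with $|v|\le\phi$ a.e. To see this, choose $v_j\in\CC$ with $v_j\to v$ in $\VV$. The continuous functions
\[
(v_j\wedge\phi)\vee(-\phi)=v_j-(v_j-\phi)^++(v_j+\phi)^-
\]
satisfy (\ref{eq5.3}). They are bounded in $\VV$ by (\ref{eq2.2}) and tend to $v$ in $\HH$, so they tend to $v$ weakly in $\VV$.

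We may therefore take $v=\eta h(g_2^\eps)$ in (\ref{eq5.3}). Since $h(g_2^\eps)\partial_t(g_2^\eps)=\partial_tS(g_2^\eps)$ and $\eta(0)=\eta(T)=0$, integration by parts gives
\[
|\langle g_1^\eps,\eta h(g_2^\eps)\rangle-(\partial_t\eta,S(g_2^\eps))|\le|\mu|(O).
\]
As $\eps\to0$, we have $g_1^\eps\to g_1$ in $\VV'$ and $S(g_2^\eps)\to S(g_2)$ in $\HH$, while $\eta h(g_2^\eps)\to\eta h(g_2)$ weakly in $\VV$ by (\ref{eq2.3}). This proves (\ref{eq5.2}).
\end{proof}

\begin{theorem}
\label{th5.2}
Suppose that $\mu\in\MM_b(E_{0,T})$ satisfies {\rm(\ref{eq1.2})} for all $v\in\CC$, with some $f\in L^1(E_{0,T};m_1)$, $g_1\in\VV'$ and $g_2\in\VV$. Then $\mu$ is smooth.
\end{theorem}

\begin{proof}
By Proposition \ref{prop3.2} and the inner regularity of $|\mu|$, it suffices to show that $\mu(K)=0$ for every compact set $K$ with $c_2(K)=0$. Since $m_1(K)=0$, we may replace $\mu$ by $\mu-f\cdot m_1$ and assume (\ref{eq5.1}).

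By the definition of $c_2$, there are $u_n\to0$ in $\WW$ such that each $u_n$ is at least $1$ a.e.\ on some neighbourhood of $K$. Fix $\theta\in C_c^\infty(0,T)$ equal to $1$ near the projection of $K$ onto the time axis, and put $w_n=(\theta u_n)^{\eps_n}$. If the $\eps_n$ are small enough, then
\[
w_n\in\WW^2,\qquad \|w_n\|_\WW\to0,\qquad w_n\ge1\mbox{ a.e.\ on an open set }U_n\supset K.
\]

Let $O\supset K$ be open and let $\phi$ be a cut-off function for $(K,O)$. Choose $h\in C_c^\infty(-1,1)$ with $0\le h\le1$ and $h(0)=1$. For $k\ge1$, put
\[
S_k(s)=\int_0^sh(r/k)\,dr,\quad\mbox{so that}\quad|S_k(s)|\le|s|\wedge k.
\]
The function $\eta=\phi h(w_n)$ belongs to $\WW^2$. It vanishes a.e.\ outside $\supp\phi\setminus U_n$, which is a compact subset of $O\setminus K$. Lemma \ref{lem5.1}, applied with the function $h(\cdot/k)$ and the open set $O\setminus K$, gives
\begin{multline*}
\big|\langle g_1,\phi h(g_2/k)h(w_n)\rangle-(h(w_n)\partial_t\phi,S_k(g_2))\\
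-\langle\partial_tw_n,\phi S_k(g_2)h'(w_n)\rangle\big|\le|\mu|(O\setminus K).
\end{multline*}

Let $n\to\infty$ with $k$ fixed. Since $S_k$ is bounded, $\phi S_k(g_2)\in\VV\cap L^\infty$. Hence the sequence $\phi S_k(g_2)h'(w_n)$ is bounded in $\VV$ by (\ref{eq2.3}), and the third term tends to $0$ because $\partial_tw_n\to0$ in $\VV'$. In the first term we use (\ref{eq2.3}) again, and in the second the fact that $h(w_n)-1\to0$ in $\HH$. We arrive at
\[
|\langle g_1,\phi h(g_2/k)\rangle-(\partial_t\phi,S_k(g_2))|\le|\mu|(O\setminus K).
\]

Now let $k\to\infty$. Then $\phi h(g_2/k)\to\phi$ weakly in $\VV$ by (\ref{eq2.3}), and $S_k(g_2)\to g_2$ in $\HH$ by dominated convergence. In view of (\ref{eq5.1}),
\[
\Big|\int\phi\,d\mu\Big|=|\langle g_1,\phi\rangle-(\partial_t\phi,g_2)|\le|\mu|(O\setminus K).
\]
Since $0\le\phi-\fch_K\le\fch_{O\setminus K}$, it follows that $|\mu(K)|\le2|\mu|(O\setminus K)$. Letting $O$ decrease to $K$, we conclude that $\mu(K)=0$.
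\end{proof}

Because $\CC\subset\WW_0\cap C_b(E_{0,T})$ and $\WW_0\subset\WW$, Theorems \ref{th4.1} and \ref{th5.2} contain \cite[Theorems 5.5 and 8.4]{KR}.

\end{document}
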